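\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Upside-down Ramanujan series in all four signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C20; Secondary 11G15, 11G55, 11E45, 19F27}
\keywords{Companion series, Dirichlet $L$-values, elliptic trilogarithm, lattice sums, regulators, singular moduli}

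\begin{abstract}
A Ramanujan-type formula $1/\pi=\sum A_n(a+bn)z^n$, where $A_n=(s)_n(\frac12)_n(1-s)_n/n!^3$, has the companion series $\sum(a-bn)z^{-n}/(n^3A_n)$. Guillera and Rogers related companion series to Epstein zeta functions when $s\in\{\frac12,\frac13,\frac14\}$, and left $s=\frac16$ open. We solve that case with elliptic trilogarithms, and obtain a twisted Epstein zeta function. For all four values of $s$ and every CM point $\tau$, we then prove that the companion series reduces to Dirichlet $L$-values, compatibly with its Galois conjugates, if and only if $\Q(z,ib)$ is an abelian field. For $s\ne\frac16$ this is a condition of one class per genus. For $s=\frac16$ it holds only for the eleven rational series, with the possible exception of points $\tau$ in a single imaginary quadratic field.
\end{abstract}

\maketitle

\section{Introduction}

Catalan's constant and the other Dirichlet $L$-values at $2$ are defined by slowly converging series, and few hypergeometric formulas for them are known. One source of such formulas is Ramanujan's work on $1/\pi$. For instance, the two identities
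\begin{equation*}
\sum_{n=0}^{\infty}(-1)^n\frac{(\frac12)_n^3}{n!^3}(1+4n)=\frac2\pi,\qquad
\sum_{n=1}^{\infty}(-1)^n\frac{n!^3}{(\frac12)_n^3}\frac{1-4n}{n^3}=16L(2,\chi_{-4})
\end{equation*}
are built from the same data. In general, let $s\in\{\frac12,\frac13,\frac14,\frac16\}$ and $A_n=(s)_n(\frac12)_n(1-s)_n/n!^3$. A point $\tau$ of the upper half-plane determines numbers $(a,b,z)$ with $\sum_{n\ge0}A_n(a+bn)z^n=1/\pi$. They are algebraic when $\tau$ is a CM point. The \emph{companion series} is
\begin{equation}\label{comp}
\cC=\sum_{n=1}^{\infty}\frac{a-bn}{n^3A_n}\,z^{-n}.
\end{equation}
Either sum is understood by analytic continuation when it diverges.

Guillera and Rogers \cite{GR} proved that for $s\ne\frac16$ the real part of $\cC$ is a combination of two Epstein zeta functions. They evaluated the imaginary part on certain lines and circles, and used the tables of Glasser and Zucker \cite{GZ} to reach Dirichlet $L$-values in many cases. Zhou \cite{Zh} and Sun and Zhou \cite{SZ} developed this theory and found more examples for the same values of $s$. When $s=\frac16$ one has to integrate $E_6/\sqrt{E_4}$ three times. No closed form was found in \cite{GR}, and the authors suspected that the task is impossible. Later, Cohen and Guillera \cite{CG} observed $L$-values in a closely related Taylor coefficient of every rational series, including the eleven with $s=\frac16$. The recent preprint \cite{FD} studies deformations of Ramanujan's series by means of the regulator on $K_3$ of an imaginary quadratic field and a computation of a tame kernel. Imaginary quadratic fields are the ones attached to convergent rational series for $1/\pi$, so we claim no novelty for that case, or for the appearance of $K_3$ in it.

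We address two remaining problems. The first is to find the lattice sum for $s=\frac16$. Put $y=\Im\tau$, let $\wp$ belong to the lattice $\Z+\Z\tau$, and choose $u$ with $\wp(u)=\frac{\pi^2}{3}\sqrt{E_4(\tau)}$. Theorem \ref{thm lattice} states that
\begin{equation}\label{lattice}
\Re\cC=\frac{8y^3}{\pi^2}\sum_{\substack{\lambda\in\Z+\Z\tau\\ \lambda\ne0}}\frac{15-2(1-c_\lambda)^3(3+c_\lambda)}{|\lambda|^4},
\qquad c_\lambda=\cos\frac{2\pi\Im(\lambda\bar u)}{y}.
\end{equation}
Here $\tau$ need not be a CM point. The point $u$ is a zero of $\wp''$, and it is generally not a torsion point. The triple integral of $E_6/\sqrt{E_4}$ is computed in Proposition \ref{prop trilog}.

The second problem is to decide which companion series reduce to Dirichlet $L$-values. Let $\tau$ be a CM point. For $\sigma\in\Gal(\Qb/\Q)$, let $\cC^\sigma$ be the series \eqref{comp} with $ia$, $ib$, $z$ replaced by their images under $\sigma$. We call $\cC$ \emph{reducible} if there are finitely many rational numbers $r_k$ and roots of unity $\zeta_k$ such that
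\begin{equation}\label{reducible}
\Re\cC^\sigma=\sum_k r_k\Im\Li_2(\sigma\zeta_k)\qquad\text{for all }\sigma.
\end{equation}
The right-hand side is an algebraic linear combination of values $L(2,\chi)$. Our main result, Theorem \ref{thm criterion}, says that for all four values of $s$ and every CM point,
\begin{equation*}
\cC\text{ is reducible}\quad\Longleftrightarrow\quad F:=\Q(z,ib)\text{ is abelian over }\Q.
\end{equation*}
In that case we also have $\Im\cC\in\pi^2\Q$. For $s\ne\frac16$ the condition means that both Epstein zeta functions belong to discriminants with one class per genus. For $s=\frac16$, Theorem \ref{thm eleven} shows that only the eleven rational series qualify. Their companions diverge, which accounts for the lack of convergent identities with $s=\frac16$. Irreducible series can still have closed forms. When $s=\frac16$ and $\tau=\frac12(1+\sqrt{-35})$, we find that
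\begin{equation}\label{example}
\cC=657.486\ldots\in\Q\cdot\frac{\sqrt5}{\pi^6}\,\zeta_{\Q(\sqrt[4]{20})}(2).
\end{equation}

Two limitations should be stated. Theorem \ref{thm eleven} uses the classical list of discriminants with one class per genus. One field might be missing from that list, and we do not treat it. Also, \eqref{reducible} involves all conjugates at once. Ruling out an isolated numerical coincidence is a transcendence problem, which we discuss in the last section.

The proofs draw on several known ideas. Kronecker series at multiples of a non-torsion point were used by Mestre and Schappacher \cite{MS}; see also \cite{ZG}. The cycle in Section \ref{sec regulator} is a three-variable version of an example in Doran and Kerr \cite{DK}, and we follow their method of differentiating regulators. For $s\neq\frac16$, the connection between $\Re\cC$ and $K_3$ is related to Levin's dilogarithm formula for Epstein zeta values \cite{Le}.

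\section{Review of the companion series}

Let $\theta=z\frac{d}{dz}$, and define
\begin{equation*}
y_0(z)=\sum_{n=0}^\infty A_nz^n,\qquad G(z)=\sum_{n=1}^\infty\frac{z^{-n}}{n^3A_n}.
\end{equation*}
If $P=\theta^3-z(\theta+\frac12)(\theta+s)(\theta+1-s)$, then the recurrence for $A_n$ gives $Py_0=0$ and $PG=1$. Set
\begin{equation*}
(N,M)=(4,64),\ (3,108),\ (2,256),\ (1,1728)\quad\text{for}\quad s=\tfrac12,\ \tfrac13,\ \tfrac14,\ \tfrac16.
\end{equation*}
The variable $q=e^{2\pi i\tau}$ is determined by $z\sim Mq$ and
\begin{equation*}
\partial:=q\frac{d}{dq}=y_0\sqrt{1-z}\;\theta.
\end{equation*}
We start at a small negative $z$, where $\Re\tau=\frac12$ and $G$ has been continued along the negative axis. From there we continue all functions along a common path in $S=\C\setminus\{0,1\}$. Every $\tau$ with $z(\tau)\in S$ is reached in this way, and we consider no other $\tau$.

We need the following classical facts \cite{BB}, \cite{CG}. The loops around $z=0$ and $z=1$ send $(\tau,y_0)$ to
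\begin{equation}\label{monodromy}
(\tau+1,\,y_0)\qquad\text{and}\qquad\left(-1/(N\tau),\,-N\tau^2y_0\right).
\end{equation}
If $N>1$, then $\sqrt{1-z}$ is a Hauptmodul for $\Gamma_0(N)$ with rational Fourier coefficients. If $N=1$, then $z=1728/j(\tau)$, $y_0=\sqrt{E_4}$, and $y_0^2\sqrt{1-z}=E_6/\sqrt{E_4}$.

The numbers $a$ and $b$ are characterized by the identity \cite[Proposition 1]{GR}
\begin{equation}\label{ab}
(a+b\theta)(y_0f)=\frac1\pi\left(f-iy\frac{df}{d\tau}\right)=\frac1\pi\left(f-\log|q|\,\partial f\right)
\end{equation}
for holomorphic $f$. In particular $b=2y\sqrt{1-z}$. The companion series is
\begin{equation*}
\cC=\cC(\tau)=(a+b\theta)G.
\end{equation*}

\begin{lemma}\label{lem bracket}
Let $\cD=\sqrt{1-z}\,\theta$, and
\begin{equation*}
[f,g]=f\,\cD^2g-\cD f\,\cD g+g\,\cD^2f-s(1-s)zfg.
\end{equation*}
This is a bilinear form in the $2$-jets of $f$ and $g$, with coefficients in $\Q[z]$. It satisfies
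\begin{align}
\theta[f,g]&=fPg+gPf,\label{bracket1}\\
[y_0f,y_0g]&=f\,\partial^2g-\partial f\,\partial g+g\,\partial^2f.\label{bracket2}
\end{align}
Consequently $y_0,\tau y_0,\tau^2y_0$ are solutions of $P$, and $\partial^3(G/y_0)=y_0^2\sqrt{1-z}$.
\end{lemma}
\begin{proof}
We have $\cD^2=(1-z)\theta^2-\frac z2\theta$ and $P=\theta\cD^2-s(1-s)z(\theta+\frac12)$. This gives the first assertion and \eqref{bracket1}. Since $\partial=y_0\cD$, the product rule shows that the two sides of \eqref{bracket2} differ by $fg[y_0,y_0]$. The function $[y_0,y_0]$ is constant by \eqref{bracket1}, and it vanishes at $z=0$. Finally, taking $f=1$ in \eqref{bracket2} and applying \eqref{bracket1} gives $\partial^3g=y_0^2\sqrt{1-z}\,P(y_0g)$.
\end{proof}

\section{Summing the series when $s=\frac16$}

In this section $s=\frac16$. Write
\begin{equation*}
\frac{E_6}{\sqrt{E_4}}=1+\sum_{n=1}^\infty g_nq^n=1-624q+64368q^2-\cdots.
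\end{equation*}
For $|q|\le\frac1{500}$ we have $|E_4|>0.51$ and $|E_6|<2.08$, so Cauchy's estimate gives $|g_n|<3\cdot500^n$.

\begin{lemma}\label{lem cusp}
For paths that stay in $0<|q|<10^{-3}$, we have
\begin{align}
\frac{G}{y_0}&=\frac{\log^3(-q)}{6}-\frac{11\pi^2}{6}\log(-q)-62\zeta(3)+\sum_{n=1}^\infty\frac{g_n}{n^3}q^n,\label{Gcusp}\\
\Re\cC&=\frac{8\pi^2y^3}{3}-\frac{62\zeta(3)}{\pi}+\frac1\pi\Re\sum_{n=1}^\infty\frac{g_n}{n^3}(1+2\pi ny)q^n.\label{Ccusp}
\end{align}
\end{lemma}
\begin{proof}
For $z<0$ there is a Mellin--Barnes integral
\begin{equation*}
G(z)=-\frac1{2\pi i}\int_{\Re t=1/2}\frac{\Gamma(1+3t)\Gamma(t)^3}{\Gamma(1+6t)}\,\frac{\pi}{\sin\pi t}\left(\frac{-z}{1728}\right)^{-t}dt,
\end{equation*}
as one sees by closing the contour to the right when $z<-1$. The product of the first two factors in the integrand equals $t^{-4}\bigl(1-\frac{11\pi^2}{6}t^2+62\zeta(3)t^3+O(t^4)\bigr)$. Moving the contour to $\Re t=-\frac12$ proves \eqref{Gcusp} up to an error which tends to zero with $q$. By Lemma \ref{lem bracket} the error is a polynomial in $\log q$, so it vanishes. Formula \eqref{Ccusp} then follows from \eqref{ab}.
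\end{proof}

We now evaluate the infinite series in \eqref{Gcusp}. For $|q|<|x|\le1$ put
\begin{equation*}
\Lambda(x)=\sum_{n=0}^\infty\Li_3(q^nx)+\sum_{n=1}^\infty\Li_3(q^n/x).
\end{equation*}
Treat $\ell=\log(-x)$ and $L=\log q$ as independent variables, and define
\begin{equation*}
H(\ell,L)=64\Lambda(x)-20\Lambda(x^2)+\Lambda(x^4)+15\Lambda(1)+\frac{L^3}{12}-\frac{8\ell^3}{3}+\gamma\ell.
\end{equation*}
With $x_0=\sqrt3-2$, the real constant $\gamma$ is
\begin{equation*}
\gamma=8\log^2(-x_0)-64\Li_2(x_0)+40\Li_2(x_0^2)-4\Li_2(x_0^4).
\end{equation*}
It is chosen so that the partial derivative $H_\ell$ vanishes at $(x,q)=(x_0,0)$.

For $x=e^{2\pi iu}$, let $\wp_q(x)=(2\pi i)^{-2}\wp(u)=\frac1{12}+\frac{x}{(1-x)^2}+O(q)$. The equation
\begin{equation}\label{curve}
\wp_q(x)=\epsilon,\qquad\text{where}\quad\epsilon=-\tfrac1{12}\sqrt{E_4},
\end{equation}
becomes $x^2+4x+1=0$ at $q=0$. It therefore has a holomorphic solution $x(q)$ with $x(0)=x_0$. Note that \eqref{curve} is the same as $\wp(u)=\frac{\pi^2}{3}y_0$.

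\begin{proposition}\label{prop trilog}
There is a real constant $h_0$ such that, for small $q$ and $x=x(q)$,
\begin{equation}\label{trilog}
2H=\frac{\log^3q}{6}+h_0+\sum_{n=1}^\infty\frac{g_n}{n^3}q^n.
\end{equation}
\end{proposition}
\begin{proof}
We compute the third derivatives of $H$ from a generating function. Let
\begin{equation*}
\vartheta(x)=(x^{1/2}-x^{-1/2})\prod_{n=1}^\infty\frac{(1-q^nx)(1-q^n/x)}{(1-q^n)^2},\qquad
\Theta(x,w)=\frac{\vartheta(xe^w)}{\vartheta(x)\vartheta(e^w)}.
\end{equation*}
Kronecker's expansion \cite{We} is
\begin{equation*}
\Theta(x,w)=\frac1{e^w-1}-\frac{x}{1-x}-\sum_{m,n\ge1}\left(x^me^{nw}-x^{-m}e^{-nw}\right)q^{mn}.
\end{equation*}
Set $(d_1,d_2,d_4)=(64,-20,1)$. The sum $\sum_k d_kk^r$ equals $45,0,-32,0$ for $r=0,2,3,4$. Expanding in powers of $w$, we find that
\begin{equation}\label{gen1}
\sum_kd_kk^3\,\Theta\!\left(x^k,\frac wk\right)=\frac{E_4}{48}w^3-\sum_{r=0}^3\frac{w^r}{r!}\frac{\partial^3H}{\partial\ell^{3-r}\partial L^r}+O(w^4).
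\end{equation}
The term with $E_4$ compensates for $15(\Lambda(1)+L^3/720)$, whose third derivative in $L$ is $E_4/8$.

Next we expand the left-hand side in terms of elliptic functions. Let a prime denote $x\frac{d}{dx}$, and put $Z=\vartheta'/\vartheta$, $X=\wp_q$, $Y=\wp_q'/2$. Then $Y^2=X^3-3\epsilon^2X+E_6/864$, and the Taylor expansion of $\log\vartheta$ gives
\begin{equation}\label{taylor}
w\Theta(x,w)=\exp\left(Zw-\frac X2w^2-\frac Y3w^3-\frac{5X^2-6\epsilon^2}{20}w^4+O(w^5)\right).
\end{equation}
Now let $x=x(q)$. The corresponding point of the cubic is $(\epsilon,v)$, where $v^2=E_6/864-2\epsilon^3$. The tangent there is horizontal, and $v\ne0$ because the cubic is smooth. The points belonging to $x^2$ and $x^4$ are therefore
\begin{equation}\label{doubling}
(-2\epsilon,-v)\quad\text{and}\quad(\beta^2+4\epsilon,\ v-\beta^3-6\epsilon\beta),\qquad\beta=-\frac{9\epsilon^2}{2v}.
\end{equation}
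In general $Z(x^2)-2Z(x)$ is the slope of the tangent at $x$. Thus $Z(x^2)=2Z$ and $Z(x^4)=4Z+\beta$, where $Z=Z(x)$. By \eqref{taylor}, modulo $w^5$ we have
\begin{align*}
e^{-Zw}w\Theta(x,w)&=1-\tfrac12\epsilon w^2-\tfrac13vw^3+\tfrac7{40}\epsilon^2w^4,\\
e^{-2Zw}w\Theta(x^2,w)&=1+\epsilon w^2+\tfrac13vw^3-\tfrac15\epsilon^2w^4,\\
e^{-4Zw}w\Theta(x^4,w)&=1+\beta w-2\epsilon w^2-\tfrac13vw^3-\tfrac15\epsilon^2w^4.
\end{align*}
Put $\mu=Z+v/(2\epsilon)$. Modulo $w^4$, the left-hand side of \eqref{gen1} equals
\begin{equation*}
e^{Zw}\left(64\beta-144\epsilon w-36vw^2+15\epsilon^2w^3\right)=64\beta e^{\mu w}+\left(15\epsilon^2+\frac{6v^2}{\epsilon}\right)w^3.
\end{equation*}
The last bracket is $E_4/48-E_6/(12\sqrt{E_4})$. Hence, on the curve $x=x(q)$,
\begin{equation}\label{third}
\begin{gathered}
H_{\ell\ell\ell}=-64\beta,\qquad H_{\ell\ell L}=-64\beta\mu,\qquad H_{\ell LL}=-64\beta\mu^2,\\
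H_{LLL}=-64\beta\mu^3+\frac{E_6}{2\sqrt{E_4}}.
\end{gathered}
\end{equation}

It remains to integrate. From the definition of $H$, the identity $\wp_q'(x)=-\vartheta(x^2)/\vartheta(x)^4$, and \eqref{doubling}, we obtain
\begin{equation*}
\exp\left(-\frac{H_{\ell\ell}}{16}\right)=-\frac{\vartheta(x)^4\vartheta(x^4)}{\vartheta(x^2)^5}=-\frac{\wp_q'(x^2)}{\wp_q'(x)}=1.
\end{equation*}
Since $H_{\ell\ell}$ is real at $q=0$, it vanishes along the curve. Differentiating this relation gives $d\ell/dL=-\mu$. By \eqref{third}, $H_{\ell L}$ is then constant along the curve, and it is zero at $q=0$. It follows that $H_\ell$ is constant too, and it is zero by the choice of $\gamma$. The total derivatives of $H$ are therefore
\begin{equation*}
\frac{dH}{dL}=H_L,\qquad\frac{d^2H}{dL^2}=H_{LL},\qquad\frac{d^3H}{dL^3}=H_{LLL}-\mu H_{\ell LL}=\frac{E_6}{2\sqrt{E_4}}.
\end{equation*}
The function $2H-L^3/6$ is holomorphic at $q=0$ and takes a real value there, so \eqref{trilog} follows.
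\end{proof}

\begin{theorem}\label{thm lattice}
Let $s=\frac16$, $j(\tau)\notin\{0,1728\}$, and $\wp(u)=\frac{\pi^2}{3}y_0$. Then \eqref{lattice} is true. Moreover, the constant in \eqref{trilog} is $h_0=-62\zeta(3)$.
\end{theorem}
\begin{proof}
Let $x=e^{2\pi iu}$ be arbitrary with $|q|<|x|\le1$. Write $\lambda=m\tau+n$ and apply Poisson summation in $n$. The result is the well-known formula (compare \cite{ZG})
\begin{equation}\label{poisson}
\frac{y^3}{\pi}\sum_{\lambda\ne0}\frac{c_\lambda}{|\lambda|^4}=\Re\sum_t\bigl(\Li_3(t)-\log|t|\Li_2(t)\bigr)+\frac{\log^3|q|}{12}B_4\!\left(\frac{\log|x|}{\log|q|}\right).
\end{equation}
Here $t$ runs over the arguments of the trilogarithms in $\Lambda(x)$, and $B_4(T)=T^4-2T^3+T^2-\frac1{30}$.

Take $q$ small and $x=x(q)$. Add the instances of \eqref{poisson} at $x,x^2,x^4,1$, with weights $64,-20,1,15$. The Bernoulli polynomials contribute $\frac{16}{3}(\Re\ell)^3-\frac16(\Re L)^3$, so the right-hand sides add up to
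\begin{equation*}
\Re\bigl(H-(\Re\ell)H_\ell-(\Re L)H_L\bigr)=\Re\left(H-\log|q|\frac{dH}{dL}\right).
\end{equation*}
On the left we use
\begin{equation*}
64\cos\phi-20\cos2\phi+\cos4\phi+15=60-8(1-\cos\phi)^3(3+\cos\phi).
\end{equation*}
Comparing \eqref{trilog} with \eqref{Ccusp}, we see that the right-hand side of \eqref{lattice} equals
\begin{equation*}
\Re\cC+\frac{h_0+62\zeta(3)}{\pi}.
\end{equation*}
The sum in \eqref{poisson} is real-analytic in $(u,\tau)$ when $u\notin\Z+\Z\tau$. Since $v\neq0$, \eqref{doubling} shows that $u$, $2u$ and $4u$ are never lattice points. The equality therefore persists along every path in $S$.

To find $h_0$, let $z\to-\infty$, so that $\tau\to\rho=e^{\pi i/3}$. The function $G/y_0$ is $(\tau-\rho)^{5/2}$ times a holomorphic function, and hence $\cC\to0$ by \eqref{ab}. At the same time $u$ tends to a zero of $\wp$, which is a nonzero $\sqrt{-3}$-division point. In the limit $c_\lambda=1$ if $\lambda\in\sqrt{-3}\,\Z[\rho]$, and $c_\lambda=-\frac12$ otherwise. The numerators in \eqref{lattice} are then $15$ and $-\frac{15}{8}$. The two sets of $\lambda$ account for $\frac19$ and $\frac89$ of $\sum|\lambda|^{-4}$, so the lattice sum also tends to zero. Thus $h_0=-62\zeta(3)$.
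\end{proof}

Equations \eqref{Gcusp} and \eqref{trilog} now express $G/y_0$, and with it the whole of $\cC$, in terms of elliptic trilogarithms. This supplies the case missing from \cite[Theorem 2]{GR}.

\section{Companion series as regulators}\label{sec regulator}

We return to all four values of $s$. Put $\Q(n)=(2\pi i)^n\Q$. We use the regulator maps from higher Chow groups to Deligne cohomology, which respect pull-backs, products and proper push-forwards \cite{Bl}, \cite{KLM}. For a number field $F\subset\C$ they give a homomorphism
\begin{equation*}
\reg:K_3(F)\otimes\Q=CH^2(F,3)\otimes\Q\longrightarrow\C/\pi^2\Q.
\end{equation*}

\begin{theorem}\label{thm regulator}
Let $\tau$ be a CM point, and $F=\Q(z,ib)$. Then $ia\in F$, and there is an element $\xi\in K_3(F)\otimes\Q$ such that
\begin{equation}\label{reg}
i\,\cC^\sigma\equiv\reg(\sigma\xi)\pmod{\pi^2\Q}
\end{equation}
for every $\sigma\in\Gal(\Qb/\Q)$ and every branch of $G$. If $z(\tau')=\sigma z$, and $b'$, $y'$ belong to $\tau'$, then
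\begin{equation}\label{scaling}
\Re\cC^\sigma=\frac{\sigma(ib)}{ib'}\Re\cC(\tau')=\pm\frac{y}{y'}\Re\cC(\tau').
\end{equation}
\end{theorem}

The proof takes place on the level surfaces of the polynomial
\begin{equation}\label{surface}
z=M\prod_{k=1}^3x_k^{m_k}(1-x_k)^{n_k}.
\end{equation}
Here $(m_1,n_1)=(1,1)$, and $(m_2,n_2)=(1,1),(2,1),(2,2),(2,1)$ for $s=\frac12,\frac13,\frac14,\frac16$. We take $(m_3,n_3)=(3,3)$ if $s=\frac16$, and $(1,1)$ otherwise. With these choices
\begin{equation}\label{binomials}
M^nA_n=\prod_{k=1}^3\binom{(m_k+n_k)n}{m_kn}.
\end{equation}
Let $U\subset\mathbb{A}^3$ be the set where $z\ne0,1$, and let $\Omega=\bigwedge_k\frac{dx_k}{x_k(1-x_k)}$.

\begin{lemma}\label{lem family}
The map $U\to S$ extends to a smooth projective family $\mathcal X\to S$, defined over $\Q$. The form $\Omega$ is regular on $\mathcal X$. The fibers $X_z$ are connected and have $h^{2,0}\le1$. If $T_1$ is the monodromy around $z=1$, then $T_1-1$ has rank at most one on $H^2(X_z,\Q)$.
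\end{lemma}
\begin{proof}
Let $B\subset(\mathbb{P}^1)^3$ be the union of the nine divisors $x_k=0,1,\infty$. Locally $z$ is a unit times a monomial in the equations of $B$. Repeatedly blowing up intersections of a zero component with a polar component, we obtain a smooth projective threefold on which $z$ is a morphism to $\mathbb{P}^1$. Let $\widetilde B$ be the reduced preimage of $B$. These blow-ups leave $\mathbb{A}^3$ unchanged, and $\Omega^1(\log B)$ pulls back to $\Omega^1(\log\widetilde B)$.

The form $dz/z$ has a nonzero residue along each component of $B$. As a logarithmic form, it therefore has no zeros on $\widetilde B$. So the fibers with $z\ne0,\infty$ are smooth along $\widetilde B$ and transversal to it. The only critical point off $\widetilde B$ is $x_k=m_k/(m_k+n_k)$. It is nondegenerate and lies over $z=1$. We let $\mathcal X$ be the preimage of $S$, and the assertion about $T_1$ is the Picard--Lefschetz formula. As a section of $\Omega^3(\log B)$, the form $\Omega$ vanishes wherever some $x_k=\infty$. Its pull-back is thus a logarithmic form vanishing on $\mathcal X\setminus U$, so it is regular.

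By transversality, the affine surface \eqref{surface} is dense in $X_z$. Put $r=x_1(1-x_1)$ and $t=z/M$. If $s\ne\frac16$, the substitution $Y=rx_2(1-x_2)(1-2x_3)$ turns it into
\begin{equation*}
Y^2=rx_2^{2-m_2}(1-x_2)^{2-n_2}\bigl(rx_2^{m_2}(1-x_2)^{n_2}-4t\bigr).
\end{equation*}
If $s=\frac16$, then $X=x_2x_3(1-x_3)$ and $Y=rX(1-2x_3)$ give
\begin{equation*}
Y^2=r\bigl(r(X^2-4X^3)-4t\bigr).
\end{equation*}
In each case $X_z$ is birational to a double cover of $\mathbb{P}^1\times\mathbb{P}^1$, branched along a reduced curve of bidegree $(4,4)$. Such a cover is irreducible and normal, with trivial dualizing sheaf. Hence $h^{2,0}\le1$.
\end{proof}

Define holomorphic $2$-forms $\omega$ on the fibers by $\Omega=\frac{dz}{z}\wedge\omega$. Let $\nabla$ be the Gauss--Manin derivative along $\theta$, and let $\langle\ ,\ \rangle$ be the intersection form. For a locally constant class $v$ put $\per v=\langle\omega,v\rangle$.

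\begin{lemma}\label{lem V}
There is a local subsystem $V\subset H^2(X_z,\Q)$, with nondegenerate intersection form, such that $\omega\in V\otimes\C$ and $\per$ maps $V$ isomorphically onto
\begin{equation*}
R=(2\pi i)^2y_0\,(\Q+\Q\tau+\Q\tau^2).
\end{equation*}
For some constant $\kappa\in\Q^\times$ we have
\begin{equation}\label{kappa}
[\per v,\per w]=\kappa(2\pi i)^2\langle v,w\rangle\qquad(v,w\in V\otimes\C).
\end{equation}
\end{lemma}
\begin{proof}
For small $z$, consider the torus in $X_z$ on which $|x_2|=|x_3|=\frac12$ and $x_1$ is close to $0$. There
\begin{equation*}
\omega=\frac{dx_2\wedge dx_3}{(1-2x_1)x_2(1-x_2)x_3(1-x_3)},\qquad
\frac1{1-2x_1}=\sum_{n=0}^\infty\binom{2n}{n}x_1^n(1-x_1)^n.
\end{equation*}
Eliminate $x_1(1-x_1)$ with \eqref{surface}, and take residues. By \eqref{binomials} the period over the torus is $(2\pi i)^2y_0$.

By \eqref{monodromy}, the monodromy representation on $R$ is absolutely irreducible, its image is infinite, and $T_1\ne1$ on it. We have just shown that $R$ is a subquotient of $H^2(X_z,\Q)$. By Deligne \cite[\S4.2]{De}, the latter representation is semisimple, and its isotypic components are Hodge substructures. Since $T_1-1$ has rank at most one, $R$ occurs exactly once. Call this component $V$.

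The space $V$ is orthogonal to a monodromy-invariant ample class. By the Hodge--Riemann relations its intersection form is nondegenerate. If $V$ had type $(1,1)$, the form would be definite and the monodromy would be finite. So $V\otimes\C$ contains $H^{2,0}=\C\omega$. It follows that $\per$ vanishes on $V^\perp$, and that $\per V$ contains $R$. Both $V$ and $R$ have dimension $3$, so $\per:V\to R$ is an isomorphism. By Lemma \ref{lem bracket}, $(2\pi i)^{-2}[\per v,\per w]$ is a nonzero, rational, monodromy-invariant form on $V$. Schur's lemma gives \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm regulator}]
We first identify $G$ with a regulator. Use the cubical definition of higher Chow groups, with the cube $\mathbb{A}^3$ and the faces $x_k=0,1$. The diagonal copy of $U$ in $\mathcal X\times\mathbb{A}^3$ is closed, because some $x_k$ is infinite at each point of $\mathcal X\setminus U$. It meets no face, because $z\ne0$. It therefore defines a class $\Xi\in CH^3(\mathcal X,3)$ over $\Q$. On $U$ this is the symbol of the three units $1-1/x_k$, and the associated differential form is $\pm\Omega$.

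The regulator of $\Xi$ on the fiber $X_z$ is an element $\nu(z)\in H^2(X_z,\C/\Q(3))$. Modulo chains with coefficients in $\Q(3)$, the derivative of the regulator current of a cycle is its associated form \cite{KLM}. Apply Stokes' theorem to the $3$-chain swept out by a $2$-cycle $v$, as in \cite{DK}. After fixing the sign of $\Xi$, we find that $\langle\nu,v\rangle$ has local holomorphic lifts satisfying
\begin{equation*}
\theta\langle\nu,v\rangle=\per v.
\end{equation*}
By \eqref{bracket1} we also have $\theta[\per v,G]=\per v$ for $v\in V$. Hence
\begin{equation*}
v\longmapsto\langle\nu,v\rangle-[\per v,G]
\end{equation*}
is a locally constant homomorphism $V\to\C/\Q(3)$. The series $G$ is single-valued for $|z|>1$, so there this homomorphism vanishes on $(T_\infty-1)V$, where $T_\infty$ is the monodromy around infinity. The exponents of $P$ at infinity are $s,\frac12,1-s$, so $T_\infty-1$ is invertible on $V$. We conclude that
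\begin{equation}\label{nu}
\langle\nu,v\rangle\equiv[\per v,G]\pmod{\Q(3)}\qquad(v\in V).
\end{equation}
By analytic continuation, \eqref{nu} holds throughout $S$ for every branch of $G$.

Next we construct a divisor. Let $\tau$ be a CM point, and put
\begin{equation*}
F'=\Q(z,ia,ib),\qquad\eta=ia\,\omega+ib\,\nabla\omega\in H^2_{\mathrm{dR}}(X_z/F').
\end{equation*}
The operator $1-iy\frac{d}{d\tau}$ takes $1,\tau,\tau^2$ to the rational numbers $1,\Re\tau,|\tau|^2$. By \eqref{ab} and Lemma \ref{lem V}, it follows that $\eta$ is a nonzero element of $2\pi iV$. Griffiths transversality gives $\langle\eta,\omega\rangle=0$, so $\eta$ has type $(1,1)$. By the Lefschetz theorem it is the de Rham class of a $\Q$-divisor $\Delta$, which can be defined over $\Qb$. Averaging over conjugates, we may assume that $\Delta$ is defined over $F'$. Let $\xi_0\in CH^2(F',3)\otimes\Q$ be the push-forward of $\Xi|_{X_z}\cdot\Delta$. Functoriality of the regulator gives
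\begin{equation*}
\reg\xi_0=\pm(2\pi i)^{-2}\langle\nu,\eta\rangle,
\end{equation*}
with a universal sign.

Choose $w\in V\otimes\C$ so that $\per w$ and $G$ have the same $2$-jet at $z$. By \eqref{nu} and \eqref{kappa}, we have $\langle\nu,v\rangle\equiv\kappa(2\pi i)^2\langle v,w\rangle$ modulo $\Q(3)$ for $v\in V$. Take $v=\eta/(2\pi i)$. Then
\begin{equation*}
\reg\xi_0\equiv\pm\kappa\langle\eta,w\rangle=\pm\kappa\,(ia+ib\theta)\per w=\pm\kappa\,i\cC\pmod{\pi^2\Q}.
\end{equation*}
The divisor $\sigma\Delta$ on $X_{\sigma z}$ has class $\sigma\eta=\sigma(ia)\omega+\sigma(ib)\nabla\omega$. This class lies in $V\otimes\C$, and hence in $2\pi iV$. The same calculation applies to it, and proves \eqref{reg} with $\xi=\pm\xi_0/\kappa$.

Finally, the classes of type $(1,1)$ in $V$ at $\tau'$ correspond to the rational polynomials of degree at most $2$ which vanish at $\tau'$. These form a space of dimension at most one. So $\tau'$ is a CM point, and $\sigma\eta$ is a rational multiple of the class $\eta'$ belonging to $\tau'$. Since $\omega$ and $\nabla\omega$ are linearly independent, this gives the first equality in \eqref{scaling}. The second follows from $(ib)^2=-4y^2(1-z)$ and $y^2\in\Q$. If $\sigma z=z$ we may take $\tau'=\tau$, and we see that $\sigma$ fixes $a/b$. Therefore $a/b\in\Q(z)$, and $F'=F$.
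\end{proof}

\section{Reducible companion series}

Let $\tau$ be a CM point of discriminant $D$, and $K=\Q(\tau)$. Then
\begin{equation*}
F=\Q\bigl(z,\sqrt{D(1-z)}\bigr).
\end{equation*}
We recall some facts from the theory of complex multiplication \cite{Cox}. The conjugates of $j(\tau)$, over $\Q$ or over $K$, correspond to the reduced primitive forms of discriminant $D$. The root of the principal form has imaginary part $\sqrt{|D|}/2$, and the other roots have at most half of that. The ring class field $K(j(\tau))$ is abelian over $\Q$ exactly when the class group has exponent at most $2$, that is, when $D$ has one class per genus. Class number greater than one implies $|D|\ge15$, and more than one class per genus implies $|D|\ge23$.

\subsection{The criterion}

\begin{theorem}\label{thm criterion}
Let $s\in\{\frac12,\frac13,\frac14,\frac16\}$, and let $\tau$ be a CM point. The following are equivalent:
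\begin{enumerate}
\item[(i)] the companion series $\cC$ is reducible;
\item[(ii)] the field $F=\Q(z,ib)$ is abelian over $\Q$.
\end{enumerate}
If $s\ne\frac16$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] the discriminants of $\tau$ and $N\tau$ both have one class per genus.
\end{enumerate}
When these conditions hold, $\Im\cC\in\pi^2\Q$, and $\Re\cC$ is an algebraic linear combination of the numbers $L(2,\chi)$, where $\chi$ runs over the odd characters of $\Gal(F/\Q)$.
\end{theorem}
\begin{proof}
Assume (ii). By a theorem of Bloch \cite{Bl2}, $K_3(\Q^{\mathrm{ab}})\otimes\Q$ is spanned by elements $[\zeta]$ attached to roots of unity. They satisfy $\reg(\sigma[\zeta])=\Li_2(\sigma\zeta)$; see also \cite[\S3]{KL}. Thus \eqref{reg} becomes
\begin{equation*}
i\,\cC^\sigma\equiv\sum_kr_k\Li_2(\sigma\zeta_k)\pmod{\pi^2\Q}.
\end{equation*}
This proves (i). It also shows that $\Im\cC\in\pi^2\Q$, because $\Re\Li_2(\zeta)\in\pi^2\Q$. The function $\sigma\mapsto\Re\cC^\sigma$ factors through $\Gal(F/\Q)$, and expanding it in characters gives the assertion about $L$-values.

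For the converse we use one consequence of (i):
\begin{equation}\label{invariance}
\Re\cC^{g\sigma}=\Re\cC^{g}\qquad\text{for }g\in\Gal(\Qb/\Q),\ \sigma\in\Gal(\Qb/\Q^{\mathrm{ab}}).
\end{equation}
We will compare the sizes of the two sides. Define
\begin{equation*}
E(\tau)=\frac{45y^2}{\pi^4}\sum_{\lambda\ne0}\frac1{|\lambda|^4}
=y^2+\frac{45\zeta(3)}{\pi^3y}+\frac{90}{\pi^3y}\Re\sum_{n=1}^\infty\frac{\sigma_3(n)}{n^3}(1+2\pi ny)q^n.
\end{equation*}
This depends only on $j=j(\tau)$, and we also write it as $E[j]$. We have $45\zeta(3)/\pi^3=1.7445\ldots$, and for $y\ge\sqrt3/2$ the last term is less than $0.095$ in absolute value. For such $y$ it follows that
\begin{equation}\label{Ebounds}
\max(y^2,\,2.6)<E(\tau)<y^2+\frac{1.745}{y}+0.095<y^2+2.12.
\end{equation}

Suppose first that $s\ne\frac16$. Taking real parts in \cite[Propositions 2 and 3]{GR} gives
\begin{equation}\label{GRformula}
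\Re\cC(\tau)=\frac{8\pi^2y}{3(N^2-1)}\bigl(E(N\tau)-E(\tau)\bigr)
\end{equation}
for small $q$, and this extends to all $\tau$ by real-analytic continuation. Let $j_1$ and $j_2$ be the numbers $j(\tau)$ and $j(N\tau)$, ordered so that their discriminants satisfy $|D_1|\ge|D_2|$. Since $N$ is a prime power, $D_1/D_2$ is the square of an integer. So (iii) is equivalent to $D_1$ having one class per genus. The point of $X_0(N)$ given by $\tau$ is defined over $K(j_1)$, and therefore $F\subset K(j_1)$. This shows that (iii) implies (ii).

Now assume that (i) holds and (iii) fails. For an automorphism fixing $K$, we may take $\tau'$ in \eqref{scaling} to be the conjugate point of $X_0(N)$, and the sign there is then $+$. Choose $g\in\Gal(\Qb/K)$ so that $gj_1$ belongs to the principal form, and choose $\sigma\in\Gal(\Qb/\Q^{\mathrm{ab}})$ with $\sigma j_1\ne j_1$. By \eqref{invariance} and \eqref{GRformula},
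\begin{equation}\label{fourterm}
E[gj_1]+E[g\sigma j_2]=E[g\sigma j_1]+E[gj_2].
\end{equation}
We have $j_1\ne j_2$, since otherwise there would be an endomorphism with cyclic kernel of order $N$, which forces $|D_1|\le16$. Put $Y=\sqrt{|D_1|}/2$. Both reduced points on the right of \eqref{fourterm} then have imaginary part at most $Y/2$. By \eqref{Ebounds} we get $Y^2+2.6<\frac12Y^2+4.24$. Thus $|D_1|<14$, which is a contradiction.

Finally let $s=\frac16$, and assume (i). If $D$ has class number one, then $F$ is quadratic. Otherwise $Y=\sqrt{|D|}/2\ge\sqrt{15}/2$. Consider
\begin{equation*}
W(\tau')=\frac{3\,|\Re\cC(\tau')|}{8\pi^2y'}
\end{equation*}
at the reduced points of discriminant $D$. At the principal point, the infinite series in \eqref{Ccusp} contributes less than $0.04$ to $|\Re\cC|$, so
\begin{equation}\label{lower}
W>Y^2-0.905/Y.
\end{equation}
The numerators in \eqref{lattice} lie between $-17$ and $15$. At the other reduced points, Theorem \ref{thm lattice} and \eqref{Ebounds} therefore give
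\begin{equation}\label{upper}
W\le\frac{17}{15}E(\tau')<\frac{17}{15}\left(y'^2+\frac{1.745}{y'}+0.095\right),\qquad\frac{\sqrt3}{2}\le y'\le\frac Y2.
\end{equation}
The last bound is convex in $y'$, so it is largest at an endpoint. When $Y=\sqrt{15}/2$ it is less than $3.25$ at both endpoints, while the bound in \eqref{lower} exceeds $3.28$. Both gaps increase with $Y$. Hence $W$ has a strict maximum at the principal point.

Choose $g$ so that $gz$ belongs to the principal point, and let $\sigma\in\Gal(\Qb/\Q^{\mathrm{ab}})$. By \eqref{scaling} and \eqref{invariance} we must have $g\sigma z=gz$, so $\sigma z=z$. Then $\sigma$ multiplies $ia$ and $ib$ by a common sign. The sign is $+$, by \eqref{invariance} and because $\Re\cC^g\ne0$. Thus $\sigma$ fixes $F$, and (ii) holds.
\end{proof}

\subsection{The eleven series with $s=\frac16$}

There are thirteen discriminants of class number one. When $s=\frac16$ we must discard $-3$ and $-4$, where $z=\infty$ and $z=1$. The others give the eleven rational series. For example, $D=-163$ gives the Chudnovsky series, with $F=\Q(\sqrt{-10005})$.

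There are $101$ known discriminants with one class per genus. By Weinberger's theorem, any others belong to a single imaginary quadratic field, and there are no others under the generalized Riemann hypothesis \cite{Wb}, \cite{Vo}. We call such an unlisted discriminant \emph{exceptional}.

\begin{theorem}\label{thm eleven}
Let $s=\frac16$, and suppose that $D$ is not exceptional. Then $\cC$ is reducible if and only if $D$ has class number one. In particular, $\cC$ is irreducible whenever the series \eqref{comp} converges.
\end{theorem}
\begin{proof}
By Theorem \ref{thm criterion}, we must show that $F$ is not abelian when the class number $h$ exceeds one. Suppose that it is. Put $j=j(\tau)$ and $\delta=Dj(j-1728)$, so that $F=\Q(j,\sqrt\delta)$. The field $\Q(j)$ is abelian, so $h$ is even and $D$ is one of the $88$ listed discriminants with $h>1$. Since $F$ is Galois, all conjugates of $\delta$ lie in the same square class of $\Q(j)$. Therefore the norm $\Nm\delta\in\Q$ is a square in $\Q(j)$. Primes not dividing $D$ are unramified in $\Q(j)$, and so
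\begin{equation}\label{even}
v_p(\Nm\delta)\text{ is even for every prime }p\nmid D.
\end{equation}

We contradict \eqref{even} with the Gross--Zagier factorization \cite{GrZ}, as extended to arbitrary discriminants by Lauter and Viray \cite{LV}. It has the form
\begin{equation*}
|\Nm j|^{2/3}=\prod_xf_3\!\left(\frac{3|D|-x^2}{4}\right),\qquad
|\Nm(j-1728)|=\prod_xf_4\!\left(\frac{4|D|-x^2}{4}\right),
\end{equation*}
where $x$ runs over the integers for which the argument is a nonnegative integer. We need only these properties of the factors, for a prime $p\nmid6D$. The exponent of $p$ in $f_3(m)$ or $f_4(m)$ is an integer, and it is zero unless $m$ is a positive multiple of $p$. If $p\equiv2\pmod3$, the exponent in $f_3(m)$ is zero unless $m/p$ is a norm from $\Z[\rho]$. It equals one if $m=p$, or if $m=4p$ and $D$ is odd.

Pairing $x$ with $-x$ shows that $v_p(\Nm(j-1728))$ is even. Now suppose that
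\begin{equation}\label{certificate}
3|D|=x^2+4cp,\qquad x>0,\quad p\nmid6D,\quad p\equiv2\pmod3,\quad p\ge x+c,
\end{equation}
where $p$ is prime, $c=1$ for even $D$, and $c=4$ for odd $D$. Any other $x'\ge0$ which contributes a power of $p$ satisfies $x'\equiv\pm x\pmod{2p}$. Then $x'^2\ge(2p-x)^2\ge3|D|$, which is impossible. So $v_p(\Nm j)=3$, and this contradicts \eqref{even}.

Table \ref{table} gives a solution of \eqref{certificate} for each of the $60$ even discriminants. Of the $28$ odd discriminants, nine are settled by the triples
\begin{align*}
(|D|,x,p)={}&(75,7,11),\ (123,1,23),\ (147,13,17),\ (235,7,41),\ (267,7,47),\\
&(315,1,59),\ (427,23,47),\ (715,7,131),\ (795,1,149).
\end{align*}
For $D=-115$ take $(x,p)=(13,11)$. The last inequality in \eqref{certificate} fails, but the only other candidate is $x'=9$. It gives $m/p=6$, which is not a norm, so again $v_p(\Nm j)=3$. For $D=-51$ the minimal polynomial of $j$ is $T^2+5541101568\,T+2^{33}3^6$, and its value at $1728$ is $3979584^2$. So \eqref{even} fails at $p=2$.

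The remaining seventeen values of $|D|$ are
\begin{gather*}
3\cdot5,\quad5\cdot7,\quad7\cdot13,\quad9\cdot11,\quad11\cdot17,\quad13\cdot15,\quad13\cdot31,\quad15\cdot29,\quad21\cdot23,\\
15\cdot37,\quad17\cdot35,\quad19\cdot33,\quad33\cdot35,\quad35\cdot41,\quad35\cdot57,\quad39\cdot77,\quad51\cdot65.
\end{gather*}
Each is a product $de$ of coprime numbers with $d<e<3d$. The reduced form with coefficients $\frac{d+e}{4},\frac{e-d}{2},\frac{d+e}{4}$ has its root on the unit circle, where $0<j<1728$ and $\delta>0$. At the principal point $\delta<0$. Thus $F$ has both real and complex places, and is not Galois.

The final assertion holds because the eleven rational series all have $|z|<1$.
\end{proof}

\begin{table}
\begin{tabular}{c p{4.6in}}
\hline
$k$ & $n$\\
\hline\hline
$1$ & 6, 8, 10, 16, 18, 24, 28, 30, 58, 60, 78, 88, 120, 130, 168, 190, 240, 280, 408, 520\\
$2$ & 5, 9, 15, 21, 25, 37, 45, 57, 85, 105, 165, 345, 385, 1365\\
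$4$ & 13, 33, 93, 133, 253\\
$5$ & 12, 22, 42, 72, 102, 112, 312, 462, 1848\\
$7$ & 40, 232, 330, 1320\\
$8$ & 177\\
$10$ & 273, 357\\
$11$ & 48, 70, 210, 840\\
$13$ & 760\\
\hline
\end{tabular}
\vskip0.3cm
\caption{Solutions of \eqref{certificate} with $D=-4n$, $x=2k$ and $p=3n-k^2$.}
\label{table}
\end{table}

\section{Irreducible companion series}

Theorem \ref{thm regulator} also evaluates some irreducible series. Suppose that $F$ has degree $n$, discriminant $d_F$, and exactly one complex place. Borel's theorem \cite{Bo} states that $K_3(F)\otimes\Q$ is one-dimensional, and that the image of $\Im\reg$ at the complex place is $\Q\cdot|d_F|^{1/2}\pi^{2-2n}\zeta_F(2)$. Therefore
\begin{equation}\label{borel}
\Re\cC\in\Q\cdot\frac{\sqrt{|d_F|}}{\pi^{2n-2}}\,\zeta_F(2).
\end{equation}

To prove \eqref{example}, set $s=\frac16$ and $\tau=\frac12(1+\sqrt{-35})$. With $\varphi=\frac12(1+\sqrt5)$ we have
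\begin{equation*}
j=-\bigl(32\sqrt5\,\varphi^4\bigr)^3,\qquad35(1728-j)=5\cdot56^2\bigl(256+115\sqrt5\bigr)^2.
\end{equation*}
Hence $D(1-z)$ is $-2\sqrt5$ times a square in $\Q(\sqrt5)$, and $F=\Q(i\sqrt[4]{20})$. This quartic field has one complex place, and $|d_F|$ is $5$ times a square. Since $z<0$, the number $\cC$ is real on the principal branch. Now \eqref{example} follows from \eqref{borel}, and the numerical value comes from \eqref{Ccusp}. A truncated Euler product suggests that the rational factor in \eqref{example} is $240000$, but we have not proved this.

\section{Conclusion}

Ramakrishnan conjectured that $\reg$ is injective on $K_3(\Qb)\otimes\Q$ \cite{Ra}. If so, then by Theorem \ref{thm regulator} a single identity $\cC=\sum r_k\Im\Li_2(\zeta_k)+r\pi^2i$ with rational coefficients already implies \eqref{reducible}. Theorem \ref{thm criterion} would then account for every identity of this kind, without reference to conjugates. It would also be interesting to remove the exceptional discriminants from Theorem \ref{thm eleven}, and to determine the rational factors in \eqref{borel}.

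\end{document}
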